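\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Unitary Bases, Graded Categories and a Question of Popa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popa asked whether every irreducible subfactor of integer index has an orthonormal Pimsner-Popa basis of unitaries. We show that the answer is yes whenever the bimodule category of the subfactor can be obtained, up to Morita equivalence, from finitely many extensions by discrete groups. An extremal inclusion $N\subseteq M$ of this kind with integer index $n$ contains a copy of every $n$-dimensional $C^*$-algebra orthogonal to $N$, and the basis can be chosen to be a representation of any group of order $n$. As an application, we settle Popa's question for all finite depth subfactors with weakly group-theoretical standard invariant. A finite depth counterexample would therefore give a negative answer to a question of Etingof, Nikshych and Ostrik.
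\end{abstract}

\maketitle

\section{Introduction}

Coset representatives of a subgroup and unitary error bases of a matrix algebra \cite{w01} are two instances of one notion: an orthonormal Pimsner-Popa basis made of unitaries. An inclusion $N\subseteq M$ of $II_1$-factors with a finite basis of this kind is extremal and has integer index. Popa asked whether every irreducible subfactor of integer index has one \cite[\S 3.5]{p19}, and the same question for extremal subfactors appears in \cite[\S 8]{bb25}.

The answer is known to be positive for subgroup subfactors, and when $N$ contains a Cartan subalgebra of $M$ (see \cite[\S 3.5]{p19}). It is also positive for some subfactors of depth 2 and some that arise from commuting squares \cite{bb25,bguin}. For regular inclusions it was conjectured by Bakshi and Gupta \cite{bg22} and proved by Crann, Kribs and Pereira \cite{ckp}. Weaker statements have recently been obtained for all extremal subfactors. If the index exceeds 4, there is a unitary $u\in M$ with $E_N(u)=0$ \cite{cac}. There is always a two-sided basis \cite{bb26}, although that paper leaves open whether it can be taken orthonormal at integer index.

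In this note we answer these questions for a class of subfactors that we call \textit{elementary}. It contains the regular inclusions and the Bisch-Haagerup subfactors, with all their reduced subfactors. It also contains every finite depth subfactor whose fusion category is weakly group-theoretical in the sense of \cite{eno}. The fusion category of a finite depth subfactor of integer index is always integral, and to our knowledge every known integral fusion category is weakly group-theoretical. We do not settle Popa's question in general. Our result for arbitrary finite depth subfactors is conditional on \cite[Question 2]{eno}, and we prove nothing about subfactors with principal graph $A_\infty$.

The proof is an induction along a chain of gradings. The inductive step follows the pattern of Clifford theory for tensor categories \cite{gal,mm}: it factors an irreducible inclusion into two inclusions of group type and one that comes from the trivially graded part. That last inclusion is usually reducible, and unitary bases of its irreducible pieces do not combine in an evident way. We therefore work with finite dimensional subalgebras orthogonal to $N$, which do combine. The theorem of \cite{ckp} converts these subalgebras into bases and lets us prescribe their isomorphism type.

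\section{Main Result}

All inclusions $N\subseteq M$ of $II_1$-factors are unital and of finite index; see \cite{j83,js97,pp86} for background. We write $\tau$ for the trace, $E_N$ for the trace preserving conditional expectation, and $M_1=\la M,e_N\ra$ for the basic construction. A family $\lm_1,\dots,\lm_k\in M$ is \textit{orthonormal} if $E_N(\lm_i^*\lm_j)=\delta_{i,j}1$. The operators $\lm_ie_N\lm_i^*$ are then mutually orthogonal projections of trace $[M:N]^{-1}$. So the family is a Pimsner-Popa basis, meaning that these projections sum to $1$, exactly when $k=[M:N]$. A \textit{unitary basis} is an orthonormal Pimsner-Popa basis consisting of unitaries.

A \textit{complement} of $N$ in $M$ is a unital $*$-subalgebra $B\subseteq M$ such that
\[
\dim B=[M:N]\qquad\text{and}\qquad E_N(b)=\tau(b)1,\quad b\in B.
\]
For $t>0$, the \textit{amplification} $N^t\subseteq M^t$ is the compression of $N\otimes M_k(\C)\subseteq M\otimes M_k(\C)$ by a projection $p\in N\otimes M_k(\C)$ with $(\tau\otimes\mathrm{Tr})(p)=t$. Up to isomorphism it depends only on $t$. Chains and squares of factors are amplified by a projection over the smallest factor. We call $N\subseteq M$ \textit{stably unitary} if all of its amplifications have unitary bases.

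Let $P$ be a $II_1$-factor. By a \textit{category of $P$-bimodules} we mean a class $\cl D$ of Hilbert $P$-$P$ bimodules of finite left and right dimension that contains $L^2(P)$ and is closed under isomorphisms, finite direct sums, sub-bimodules, conjugates and $\otimes_P$. A \textit{grading} of $\cl D$ by a discrete group $G$, possibly infinite, assigns a degree in $G$ to each isomorphism class of irreducible objects, so that every irreducible summand of $X\otimes_PY$ has degree $\deg(X)\deg(Y)$. The sums of irreducible objects of degree $e$ form a category $\cl D_e$.

We say that $\cl D$ is \textit{nilpotent of class $0$} if it consists of the multiples of $L^2(P)$. It is \textit{nilpotent of class at most $c$} if it has a grading for which $\cl D_e$ is nilpotent of class at most $c-1$. For fusion categories this is the notion of Gelaki and Nikshych \cite{gn}.

\begin{definition}
An inclusion $N\subseteq M$ \textit{lies over} a category $\cl D$ of $P$-bimodules if, for some $t>0$, there is a finite-index embedding $P\subseteq N^t$ such that the $P$-bimodule $L^2(M^t)$ belongs to $\cl D$. The inclusion is \textit{elementary} if it lies over a nilpotent category.
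\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $N\subseteq M$ be an elementary inclusion of $II_1$-factors. The following are equivalent.
\begin{enumerate}
\item The inclusion is extremal and $[M:N]$ is an integer.
\item The inclusion has a unitary basis.
\item The index $[M:N]$ is an integer, and every $C^*$-algebra of dimension $[M:N]$ is isomorphic to a complement of $N$ in $M$.
\end{enumerate}
If $N'\cap M=\C1$, then all three conditions hold.
\end{theorem}

We shall use three known facts. The first two are standard \cite{j83,js97,pp86}, and the third is \cite[Theorem 2.1]{ckp}.
\begin{itemize}
\item[(F1)] Every $N\subseteq M$ is the basic construction of some $N_{-1}\subseteq N$. The basic construction commutes with amplification, and the second basic construction $M_1\subseteq M_2$ is an amplification of $N\subseteq M$.
\item[(F2)] If $f_1,\dots,f_r\in N'\cap M$ are nonzero projections with sum $1$, then
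\[
[M:N]=\sum_{i=1}^r\frac{[f_iMf_i:Nf_i]}{\tau(f_i)}.
\]
The inclusion is \textit{extremal} if $\tau$ agrees on $N'\cap M$ with the trace $\tau'$ of the commutant of $N$ on $L^2(M)$. In that case $[f_iMf_i:Nf_i]=\tau(f_i)^2[M:N]$.
\item[(F3)] The algebra $B=\bigoplus_sM_{n_s}(\C)$ has an orthonormal basis of unitaries for its \textit{standard trace} $\tau_B$, which takes the value $n_s/\dim B$ on the minimal projections of $M_{n_s}(\C)$.
\end{itemize}

The next three results apply to arbitrary subfactors.

\begin{lemma}\label{comp}
Let $B$ be a complement of $N$ in $M$. Then $\tau|_B=\tau_B$, and every orthonormal basis of $(B,\tau)$ is an orthonormal Pimsner-Popa basis of $M$ over $N$. In particular, $N\subseteq M$ has a unitary basis.
\end{lemma}

\begin{proof}
An orthonormal basis $\{\lm_i\}$ of $(B,\tau)$ is orthonormal over $N$ and has $n=[M:N]$ elements, so it is a Pimsner-Popa basis. Applying $E_M$ to $\sum_i\lm_ie_N\lm_i^*=1$ gives $\sum_i\lm_i\lm_i^*=n1$. Let $t_s$ be the trace of a minimal projection of the summand $M_{n_s}(\C)$, and take the $\lm_i$ to be the normalized matrix units. Then $\sum_i\lm_i\lm_i^*$ equals $n_s/t_s$ on that summand, so $t_s=n_s/n$. The last assertion now follows from (F3).
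\end{proof}

The passage of a unitary basis to the basic construction, which is the first step below, is known; see \cite{bb25,bguin}.

\begin{proposition}\label{dual}
Let $[M:N]=n$ be an integer. The following are equivalent.
\begin{itemize}
\item[(a)] $N\subseteq M$ is stably unitary.
\item[(b)] $M\subseteq M_1$ is stably unitary.
\item[(c)] Every amplification of $N\subseteq M$ has a complement isomorphic to $\C^n$.
\item[(d)] For every $C^*$-algebra $B$ of dimension $n$, every amplification of $N\subseteq M$ has a complement isomorphic to $B$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $u_1,\dots,u_n$ is a unitary basis of $M$ over $N$. The projections $u_ie_Nu_i^*$ sum to $1$ and satisfy $E_M(u_ie_Nu_i^*)=\frac1n1$. Hence they span a complement of $M$ in $M_1$ isomorphic to $\C^n$.

Applying this observation to each amplification and using Lemma \ref{comp}, we get (a)$\Rightarrow$(b). For the same reason, (b) implies that $M_1\subseteq M_2$ is stably unitary, which is (a) by (F1). If (a) holds, then $N_{-1}\subseteq N$ is stably unitary by the equivalence just proved. The observation, applied to the amplifications of $N_{-1}\subseteq N$, gives (c). Lemma \ref{comp} gives (d)$\Rightarrow$(a).

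It remains to prove (c)$\Rightarrow$(d). Let $\ell:B\to M_n(\C)$ be the representation by left multiplication on $L^2(B,\tau_B)\cong\C^n$. Choose an orthonormal basis of unitaries $v_1,\dots,v_n$ in $B$ by (F3), and let $q_j$ be the rank one projection onto $\C v_j$. Then
\[
q_j\ell(b)q_j=\tau_B(v_j^*bv_j)q_j=\tau_B(b)q_j,\qquad b\in B.
\]
Put $w=\sum_j\omega^jq_j$, where $\omega=e^{2\pi i/n}$. It follows that
\[
\frac1n\sum_{k=1}^nw^k\ell(b)w^{-k}=\sum_{j=1}^nq_j\ell(b)q_j=\tau_B(b)1.
\]
Given $t>0$, identify $N^t\subseteq M^t$ with $N^{t/n}\otimes M_n(\C)\subseteq M^{t/n}\otimes M_n(\C)$. By (c) and Lemma \ref{comp}, there are projections $p_1,\dots,p_n\in M^{t/n}$ with sum $1$ and $E_{N^{t/n}}(p_k)=\frac1n1$. The formula
\[
\pi(b)=\sum_{k=1}^np_k\otimes w^k\ell(b)w^{-k}
\]
defines a unital embedding of $B$ in $M^t$ with $E_{N^t}(\pi(b))=\tau_B(b)1$. Thus $\pi(B)$ is a complement.
\end{proof}

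Part (1) of the next lemma is the familiar product of bases. Part (2) is where we need the freedom to choose $B$.

\begin{lemma}\label{sum}
\begin{enumerate}
\item If $N\subseteq Q$ and $Q\subseteq M$ are stably unitary, then so is $N\subseteq M$.
\item Let $f_1,\dots,f_r\in N'\cap M$ be projections with sum $1$ such that each $Nf_i\subseteq f_iMf_i$ is stably unitary. Suppose that there are positive integers $s,m_1,\dots,m_r$, with $m=\sum_im_i$, such that
\[
\tau(f_i)=\frac{m_i}{m}\qquad\text{and}\qquad[f_iMf_i:Nf_i]=m_i^2s.
\]
Then $N\subseteq M$ is stably unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts the hypotheses pass to amplifications, so it is enough to find one unitary basis.

(1) If $\{u_i\}$ is a unitary basis of $Q$ over $N$ and $\{v_j\}$ is one of $M$ over $Q$, then $\{v_ju_i\}$ is an orthonormal family of $[M:N]$ unitaries.

(2) By (F2) we have $[M:N]=m^2s$. By Proposition \ref{dual}, the factor $Nf_i$ has a complement $B_i$ in $f_iMf_i$ that is a direct sum of $s$ copies of $M_{m_i}(\C)$. Denote its matrix units by $e^{i,k}_{ab}$, where $1\le k\le s$ and $1\le a,b\le m_i$. By Lemma \ref{comp},
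\[
\tau(e^{i,k}_{aa})=\frac{\tau(f_i)}{m_is}=\frac1{ms},
\]
which does not depend on $i$. So there are partial isometries $v_{i,k}\in M$ with $v_{i,k}^*v_{i,k}=e^{1,k}_{11}$ and $v_{i,k}v_{i,k}^*=e^{i,k}_{11}$. The elements
\begin{equation}\label{units}
e^{i,k}_{a1}\,v_{i,k}\,v_{j,k}^*\,e^{j,k}_{1b}
\end{equation}
are matrix units for a unital subalgebra $B\subseteq M$ that is a direct sum of $s$ copies of $M_m(\C)$. In particular $\dim B=[M:N]$.

Let $x$ be one of the elements (\ref{units}), and let $y\in N$. If $i\ne j$, then $x=f_ixf_j$, and $\tau(xy)=\tau(f_jf_ixy)=0$ because $y$ commutes with $f_j$. If $i=j$, then $x\in B_i$, so the expectation of $x$ onto $Nf_i$ is $\tau(x)\tau(f_i)^{-1}f_i$. Since $E_N(f_i)=\tau(f_i)1$, we get
\[
\tau(xy)=\tau(x\,yf_i)=\tau(x)\tau(f_i)^{-1}\tau(yf_i)=\tau(x)\tau(y).
\]
In both cases $E_N(x)=\tau(x)1$. Hence $B$ is a complement, and Lemma \ref{comp} applies.
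\end{proof}

We turn to gradings. A \textit{$G$-grading} of a $II_1$-factor $A$ is a decomposition $A=\bigoplus_{g\in G}A_g$ into mutually orthogonal subspaces, only finitely many of them nonzero, such that
\[
1\in A_e,\qquad A_gA_h\subseteq A_{gh},\qquad A_g^*=A_{g^{-1}}.
\]
Each $A_g$ is the orthogonal complement in $A$ of the other components, so it is closed in $A$ for $\|\cdot\|_2$. It follows that $A_K=\bigoplus_{k\in K}A_k$ is a von Neumann subalgebra for every subgroup $K\le G$.

\begin{lemma}\label{cosets}
Let $A$ be a $G$-graded $II_1$-factor such that $A_e$ is a $II_1$-factor and $A_e'\cap A=\C1$. Then $H=\{g:A_g\ne0\}$ is a finite subgroup of $G$, and for each $h\in H$ there is a unitary $v_h$ with $A_h=A_ev_h=v_hA_e$. For every subgroup $K\le H$, the inclusion $A_K\subseteq A$ is a stably unitary inclusion of factors of index $[H:K]$. A unitary basis is given by the $v_h$, as $h$ runs over representatives of $H/K$.
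\end{lemma}

\begin{proof}
Let $0\ne x\in A_h$ have polar decomposition $x=v|x|$. Then $|x|\in A_e$, and $v=\lim_{\varepsilon\to0}x(|x|+\varepsilon)^{-1}$ lies in $A_h$. The projections $v^*v$ and $vv^*$ belong to $A_e$. After multiplying $v$ on the right by a subprojection of $v^*v$ in $A_e$, we may assume that they have trace $1/d$ for an integer $d$. Choose partial isometries $a_1,\dots,a_d,b_1,\dots,b_d\in A_e$ with
\[
a_i^*a_i=vv^*,\qquad b_i^*b_i=v^*v,\qquad\sum_ia_ia_i^*=\sum_ib_ib_i^*=1.
\]
Then $v_h=\sum_ia_ivb_i^*$ is a unitary in $A_h$. Since $A_hv_h^*$ and $v_h^*A_h$ lie in $A_e$, we get $A_h=A_ev_h=v_hA_e$. It also follows that the finite set $H$ is closed under products and inverses.

The algebra $A_K$ is a factor because it contains $A_e$. We have $v_hA_K=\bigoplus_{g\in hK}A_g$, so the unitaries attached to coset representatives form a unitary basis. Amplifying by a projection over $A_e$ gives a graded factor that again satisfies the hypotheses. The same argument then gives a unitary basis for $A_K^t\subseteq A^t$.
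\end{proof}

\begin{lemma}\label{grading}
Let $\cl D$ be a $G$-graded category of $P$-bimodules, and let $P\subseteq N\subseteq M$ be $II_1$-factors with $L^2(M)\in\cl D$. Then $M$ has a $G$-grading such that
\[
P\subseteq M_e,\qquad P'\cap M\subseteq M_e,\qquad L^2(M_e)\in\cl D_e,
\]
and the spaces $N_g=N\cap M_g$ form a $G$-grading of $N$.
\end{lemma}

\begin{proof}
Let $\cl H_g$ be the sum of the irreducible sub-bimodules of $L^2(M)$ of degree $g$. Then $L^2(M)$ is the orthogonal sum of the $\cl H_g$, and only finitely many are nonzero. The projection onto $\cl H_g$ commutes with the right action of $P$. It therefore lies in $\la M,e_P\ra=\mathrm{span}\,Me_PM$, and so it maps $M$ into $M$. Thus $M=\bigoplus_gM_g$, where $M_g=M\cap\cl H_g$.

Since $[M:P]<\infty$, multiplication extends to a bounded bimodule map $L^2(M)\otimes_PL^2(M)\to L^2(M)$. This gives $M_gM_h\subseteq M_{gh}$. Taking adjoints carries a sub-bimodule to a copy of its conjugate, so $M_g^*=M_{g^{-1}}$. A nonzero element of $P'\cap M$ generates a copy of $L^2(P)$, which has degree $e$. Hence $P'\cap M$ and $P$ lie in $M_e$. Finally, $e_N$ is a $P$-bimodule map, so it preserves each $\cl H_g$. Therefore $N=\bigoplus_g(N\cap M_g)$.
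\end{proof}

Suppose that $P\subseteq N\subseteq M$ with $L^2(M)\in\cl D$, and let $f$ be a nonzero projection in $P'\cap M$. Then $Pf\cong P$, and $L^2(fMf)$ is a sub-bimodule of $L^2(M)$. We use this in two ways. Taking $f\in N'\cap M$ shows that the reduced subfactors of an inclusion lying over $\cl D$ also lie over $\cl D$. Taking $f$ minimal in $P'\cap N$ shows that, after an amplification, we may assume $P'\cap N=\C1$.

We can now prove the inductive step. The category $\cl D$ is not assumed to be nilpotent or finite.

\begin{theorem}\label{step}
Let $\cl D$ be a $G$-graded category of $P$-bimodules. If every irreducible inclusion lying over $\cl D_e$ is stably unitary, then so is every irreducible inclusion lying over $\cl D$.
\end{theorem}

\begin{proof}
Let $N\subseteq M$ be irreducible and lie over $\cl D$. Being stably unitary is invariant under amplification, so we may assume that $P\subseteq N$, $P'\cap N=\C1$ and $L^2(M)\in\cl D$. Grade $M$ and $N$ as in Lemma \ref{grading}. Since $N_e'\cap N\subseteq P'\cap N=\C1$, Lemma \ref{cosets} gives a finite subgroup $H\le G$ and unitaries $v_h\in N_h$ with
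\[
N=\bigoplus_{h\in H}N_ev_h .
\]
We take $v_e=1$.

The centre of $M_e$ lies in $P'\cap M$, so it is finite dimensional. Each $v_h$ normalizes $M_e$. As $N_e$ commutes with the centre of $M_e$ and $v_gv_h\in N_ev_{gh}$, conjugation by the $v_h$ defines an action of $H$ on the minimal central projections of $M_e$. The sum over an orbit commutes with $N$, so the action is transitive. Fix a minimal central projection $z$ of $M_e$, and let $K\le H$ be its stabilizer. Then $z$ commutes with $N_K$, while $zv_hz=z(v_hzv_h^*)v_h=0$ for $h\notin K$. Consequently
\begin{equation}\label{jones}
zxz=E_{N_K}(x)z,\qquad x\in N.
\end{equation}

\textit{Step 1: reduction to $N_Kz\subseteq zMz$.} Let $w_1,\dots,w_r$ be the unitaries $v_h$ attached to a set of representatives of $H/K$. The elements $w_izw_j^*$ are matrix units, and $\sum_iw_izw_i^*=1$ by transitivity. So $x\mapsto(zw_i^*xw_jz)_{i,j}$ identifies $M$ with $M_r(zMz)$. Let $Q\subseteq M$ be the factor corresponding to $M_r(N_Kz)$. By (\ref{jones}), an element $x\in N$ corresponds to the matrix
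\[
\big(E_{N_K}(w_i^*xw_j)z\big)_{i,j},
\]
and hence $N\subseteq Q$.

By Lemma \ref{cosets}, the $w_i$ form a unitary basis of $N$ over $N_K$. The same formulas, with $e_{N_K}$ in place of $z$, therefore identify $\la N,e_{N_K}\ra$ with $M_r(N_Ke_{N_K})$. Thus $N\subseteq Q$ is isomorphic to the basic construction of $N_K\subseteq N$. It is stably unitary by Lemma \ref{cosets} and Proposition \ref{dual}.

The inclusion $Q\subseteq M$ is an amplification of $N_Kz\subseteq zMz$. By Lemma \ref{sum}(1), it now suffices to show that $N_Kz\subseteq zMz$ is stably unitary. Since $Q'\cap M\subseteq N'\cap M=\C1$, we also have
\begin{equation}\label{irr}
(N_Kz)'\cap zMz=\C z.
\end{equation}

\textit{Step 2: reduction to $N_ez\subseteq M_ez$.} The factor $A=zMz$ is graded by the spaces $A_g=zM_gz$, and $A_e=M_ez$ is a $II_1$-factor. Moreover,
\[
A_e'\cap A\subseteq z(P'\cap M)z\subseteq A_e,
\]
so $A_e'\cap A=\C z$. For $k\in K$, the element $v_kz$ is a unitary of $A$ of degree $k$. Lemma \ref{cosets} shows that $A_K\subseteq A$ is stably unitary and that $[A_K:A_e]=|K|$. Consider the inclusions
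\[
\begin{matrix}
A_e&\subseteq&A_K&\subseteq&A\\
\cup&&\cup&&\\
N_ez&\subseteq&N_Kz.&&
\end{matrix}
\]
The space $A_e$ is orthogonal to $N_kz$ for $k\ne e$, so the expectation onto $N_Kz$ restricts on $A_e$ to the expectation onto $N_ez$. Also $[N_Kz:N_ez]=|K|$, and multiplicativity of the index gives
\[
[A_K:N_Kz]=[A_e:N_ez].
\]
Hence a unitary basis of $A_e$ over $N_ez$ is also one of $A_K$ over $N_Kz$. Both properties of the square persist under amplification. By Lemma \ref{sum}(1), it remains only to show that $N_ez\subseteq A_e$ is stably unitary.

\textit{Step 3: the trivially graded part.} Let $C=(N_ez)'\cap A_e$, a finite dimensional algebra. Conjugation by $v_kz$, for $k\in K$, is an automorphism of the inclusion $N_ez\subseteq A_e$, so it preserves $C$. An element of $C$ fixed by all of these automorphisms commutes with $N_Kz$, and is a scalar by (\ref{irr}). The group they generate is therefore transitive on the minimal central projections of $C$. Combining them with conjugations by unitaries of $C$, we see that any two minimal projections of $C$ are conjugate under an automorphism of $N_ez\subseteq A_e$.

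Write $z=f_1+\dots+f_m$, where the $f_i$ are minimal projections of $C$. Each $f_i$ has trace $1/m$ in $A_e$, and the inclusions $N_ef_i\subseteq f_iA_ef_i$ are irreducible and mutually isomorphic. They lie over $\cl D_e$, because $Pf_i\subseteq N_ef_i$ and $L^2(f_iA_ef_i)$ is a sub-bimodule of $L^2(M_e)$. By hypothesis they are stably unitary, so their common index $s$ is an integer. Lemma \ref{sum}(2), with every $m_i=1$, shows that $N_ez\subseteq A_e$ is stably unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that every irreducible elementary inclusion is stably unitary, by induction on the nilpotency class. In class $0$, we may assume that $P\subseteq N$, that $P'\cap N=\C1$, and that $L^2(M)$ is a multiple of $L^2(P)$. The multiplicity of $L^2(P)$ in $L^2(N)$ is $\dim(P'\cap N)=1$, so $N=P$. Then $P'\cap M=\C1$, and likewise $M=P$. Thus $N=M$, which is stably unitary. The inductive step is Theorem \ref{step}. In particular, an irreducible elementary inclusion satisfies (2), and so has integer index.

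(1)$\Rightarrow$(3). Let $n=[M:N]$, and let $f_1,\dots,f_r$ be minimal projections of $N'\cap M$ with sum $1$. The inclusions $Nf_i\subseteq f_iMf_i$ are irreducible and elementary. They are therefore stably unitary, and their indices $n_i$ are integers. By extremality $n_i=\tau(f_i)^2n$, so
\[
\sqrt{n_1}+\dots+\sqrt{n_r}=\sqrt n.
\]
Write $n=m^2s$ with $s$ squarefree. The square roots of the squarefree positive integers are linearly independent over $\mathbb Q$, and all terms on the left are positive. Hence $n_i=m_i^2s$ for positive integers $m_i$ with sum $m$, and $\tau(f_i)=m_i/m$. Lemma \ref{sum}(2) shows that $N\subseteq M$ is stably unitary, and Proposition \ref{dual} gives (3).

(3)$\Rightarrow$(2) follows from Lemma \ref{comp}.

(2)$\Rightarrow$(1). This is well known, but we include the argument. Let $u_1,\dots,u_n$ be a unitary basis, so that $[M:N]=n$. Let $J$ be the modular conjugation on $L^2(M)$ and $\tau_1$ the trace of $M_1$. For a projection $f\in N'\cap M$, the operator $JfJ$ lies in $M'\cap M_1$ and satisfies $JfJe_N=fe_N$. Hence
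\[
\tau'(f)=\tau_1(JfJ)=\sum_{i=1}^n\tau_1(JfJ\,u_ie_Nu_i^*)=n\,\tau_1(fe_N)=\tau(f),
\]
and the inclusion is extremal.
\end{proof}

\section{Application}

We now apply Theorem \ref{main} to finite depth subfactors, and then record some consequences. We begin by recalling the categorical terminology; see \cite{eno} for details.

Let $\cl C$ be the category of $N$-bimodules generated by $L^2(M)$. The inclusion $N\subseteq M$ has \textit{finite depth} if $\cl C$ has finitely many irreducible objects up to isomorphism. In that case $\cl C$ is a unitary fusion category, its dimension is called the \textit{global index}, and the inclusion is extremal \cite{p90}.

A fusion category $\cl C$ is \textit{weakly group-theoretical} if it is Morita equivalent to a nilpotent fusion category. Equivalently, there is a connected separable algebra $\cl A$ in $\cl C$ whose category of bimodules ${}_{\cl A}\cl C_{\cl A}$ is nilpotent. The class contains the group-theoretical and Tambara-Yamagami categories. It is closed under subcategories, Drinfeld centres, and extensions and equivariantizations by finite groups \cite{eno}.

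We need two results that relate such algebras to factors. First, every separable algebra in a unitary fusion category is isomorphic to a Q-system \cite{gyz}; for weakly group-theoretical categories see also \cite[Theorem 5.20]{ghr}. Second, a connected Q-system $\cl A$ in a category $\cl C$ of $N$-bimodules has the form $L^2(P)$ for an irreducible finite-index extension $N\subseteq P$. The category ${}_{\cl A}\cl C_{\cl A}$ is then equivalent to the category of $P$-bimodules whose restriction to $N$ lies in $\cl C$ (see \cite{chjp}).

\begin{theorem}\label{wgt}
Let $N\subseteq M$ be a finite depth inclusion of $II_1$-factors whose fusion category is weakly group-theoretical. Then $M$ has an orthonormal Pimsner-Popa basis of unitaries over $N$ if and only if $[M:N]$ is an integer. This is always the case when $N'\cap M=\C1$.
\end{theorem}

\begin{proof}
The inclusion is extremal, so by Theorem \ref{main} it suffices to show that it is elementary. By the results just recalled, there is a finite-index extension $N\subseteq P$ such that $L^2(P)\in\cl C$ and the category $\cl D$ of $P$-bimodules with restriction in $\cl C$ is nilpotent.

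The commutant of the right action of $N$ on $L^2(P)$ is $\la P,e_N\ra\cong N^t$, where $t=[P:N]$. This gives a finite-index embedding $P\subseteq N^t$. The $N^t$-$N$ bimodule $L^2(P)$ implements the amplification, so
\begin{equation}\label{amp}
L^2(M^t)\cong L^2(P)\otimes_NL^2(M)\otimes_NL^2(P)
\end{equation}
as $P$-bimodules. Viewed as an $N$-bimodule, the right side is a tensor product of three objects of $\cl C$. Hence $L^2(M^t)\in\cl D$.
\end{proof}

Etingof, Nikshych and Ostrik asked whether there is a fusion category of integer dimension that is not weakly group-theoretical \cite[Question 2]{eno}. A finite depth counterexample to Popa's question would provide one.

\begin{corollary}
Suppose that a finite depth inclusion $N\subseteq M$ of integer index has no unitary basis. Then its fusion category is integral and is not weakly group-theoretical, and its global index is an integer with at least three distinct prime factors.
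\end{corollary}

\begin{proof}
The category $\cl C$ is not weakly group-theoretical, by Theorem \ref{wgt}. The left dimension $d(X)=\dim_NX$ is additive and multiplicative on $\cl C$, so it is the Frobenius-Perron dimension. Tensoring by the generator $L^2(M)$ acts on the irreducible objects by an irreducible nonnegative integer matrix. The vector $(d(X))_X$ is a positive eigenvector of this matrix, with eigenvalue $[M:N]$.

The Perron-Frobenius eigenspace is one dimensional. It is spanned by a rational vector because the eigenvalue is an integer. As $d(L^2(N))=1$, every $d(X)$ is rational. Each $d(X)$ is also an eigenvalue of an integer matrix, so it is an integer. Thus $\cl C$ is integral. Finally, fusion categories of dimension $p^aq^b$, with $p$ and $q$ prime, are weakly group-theoretical \cite[Theorem 1.6]{eno}.
\end{proof}

The bases that we obtain can be given a prescribed multiplication table, and they are orthonormal on both sides. For elementary inclusions, this answers the question on two-sided orthonormal bases left open in \cite[\S 6]{bb26}.

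\begin{corollary}
Let $N\subseteq M$ be an extremal elementary inclusion of integer index $n$, and let $\Gamma$ be any group of order $n$. There is a homomorphism $g\mapsto u_g$ from $\Gamma$ to the unitary group of $M$ such that $E_N(u_g)=0$ for $g\ne e$, and
\[
x=\sum_{g\in\Gamma}u_gE_N(u_g^*x)=\sum_{g\in\Gamma}E_N(xu_g^*)u_g,\qquad x\in M.
\]
In particular, there is a unitary basis of the form $1,u,\dots,u^{n-1}$ with $u^n=1$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the group algebra $\C\Gamma$ is isomorphic to a complement of $N$. Its standard trace is the normalized character of the regular representation, so the group elements form an orthonormal basis. Lemma \ref{comp} gives the first expansion. The second follows by applying the first to $x^*$, taking adjoints and replacing $g$ by $g^{-1}$.
\end{proof}

Theorem \ref{main} is not limited to finite depth. Finite sums of invertible bimodules form a nilpotent category of class at most $1$, graded by the group of isomorphism classes of invertible bimodules. If $N\subseteq M$ is regular, then $L^2(M)$ is such a sum, so regular inclusions are elementary.

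Next, let finite groups $H$ and $K$ act outerly on a $II_1$-factor $P$, and let $N=P^H\subseteq P\rtimes K=M$ be the Bisch-Haagerup subfactor \cite{bh}. The bimodule (\ref{amp}) is then
\[
L^2(P\rtimes H)\otimes_PL^2(P\rtimes K)\otimes_PL^2(P\rtimes H),
\]
which is again a sum of invertible bimodules. These inclusions are therefore elementary. Among them are subfactors whose standard invariant is non-amenable, and even has property (T) \cite{bp}. The following corollary applies to all of them.

\begin{corollary}
Let $N\subseteq M$ be elementary, with Jones tower $N\subseteq M\subseteq M_1\subseteq M_2\subseteq\cdots$. For every $k$ and every minimal projection $f\in N'\cap M_k$, the subfactor $Nf\subseteq fM_kf$ has integer index and a unitary basis.
\end{corollary}

\begin{proof}
After amplifying, we may assume that $P\subseteq N$ and that $L^2(M)$ belongs to a nilpotent category $\cl D$ of $P$-bimodules. The bimodule $L^2(M_k)$ is the $(k+1)$-fold tensor power of $L^2(M)$ over $N$. This is a direct summand of the same power taken over $P$, so it belongs to $\cl D$. Hence $N\subseteq M_k$ is elementary, and so is the irreducible inclusion $Nf\subseteq fM_kf$. Since amplifications of elementary inclusions are elementary, Theorem \ref{main} applies to the original inclusion as well.
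\end{proof}

\end{document}
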